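# Exact constants of motion with guaranteed locality from local quench spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many-body localization is commonly described by a complete set of quasi-local conserved spins and the classical Hamiltonian they generate. Constructing these spins amounts to labeling the energy eigenstates. Existing labeling schemes produce the correct algebra, but their locality is only observed numerically, in short chains. In this work, we give a construction with a locality proof that is uniform in the system size and needs no small coupling. We assume that switching on a single bond produces a spectrum of resolved lines. In a chain, this alone yields a complete set of exact dressed spins with power-law tails. If operators also spread within a logarithmic light cone, of any slope, the tails are exponential and the effective Hamiltonian converges exponentially in range and in order. The spins and couplings of a chain of length $L$ are then computable to accuracy $\epsilon$ per site in time $L\,\mathrm{poly}(1/\epsilon)$. A variant with stretched-exponential tails holds in every dimension.

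## I. Introduction

An isolated interacting system usually forgets its initial state, apart from a few global quantities. Strong disorder can prevent this, a phenomenon known as many-body localization (MBL) [1]. Its standard explanation is a complete set of *quasi-local constants of motion* (qLCOMs), in terms of which the Hamiltonian becomes a classical spin model with rapidly decaying couplings [2,3].

Any labeling of the eigenstates by bit strings defines commuting conserved Pauli operators. The difficulty is to choose one of the $2^L!$ labelings that makes them local. Goihl, Gluza, Krumnow and Eisert [4] sort the eigenstates by the time-averaged magnetizations of Ref. [5]. For up to 13 spins they find localized operators, but the decay slows as the chain grows. They also see no decay of the effective couplings with their order, and leave open whether a better labeling would restore it.

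Later schemes match eigenstates to tensor network states, refine the sorting, or maximize overlaps [6–9]. Ref. [10] optimizes individual conserved spins and leaves the optimization of a complete set open. None of these schemes comes with a locality bound.

Rigorous constructions are perturbative. Imbrie's argument [11] and its recent developments [12,13] prove MBL at weak random couplings under an assumption of limited level attraction. Ref. [13] also treats a chain with heavy-tailed weak bonds unconditionally, by merging blocks with small rotations. These works control the operator norm, and the disorder-averaged tails obtained in Ref. [12] are stretched exponentials.

In this work, we derive the locality of a labeling from spectral and dynamical properties that refer to no labeling. We build the chain by joining segments, following the heuristic picture of Serbyn, Papić and Abanin [2]. The new ingredient is a matching between the eigenstates before and after a bond is added. It tolerates resonances of any strength, and its stability does not depend on the Hilbert space dimension. The results are conditional: we do not prove that the random-field Heisenberg chain satisfies our hypotheses.

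## II. Setting

We consider a ring of $L$ spins-1/2,
$$H=\sum_{i=1}^L h_i,\qquad h_i=b_i+f_i ,$$
where $b_i$ acts on sites $i,i+1$, $f_i$ acts on site $i$, and $\|b_i\|,\|f_i\|\le1$. The terms may have any joint distribution. After rescaling, this includes the Heisenberg chain of Ref. [4]. For open chains, the step that closes the ring is omitted below.

We use the normalized Hilbert–Schmidt norm $\|X\|_2^2=\mathrm{Tr}(X^\dagger X)/\dim$. The map $\Pi_{i,r}$ is the orthogonal projection onto operators supported within distance $r$ of site $i$. The symbol $\mathbb E$ averages over the disorder and over the independent random choices of the algorithm.

Following Ref. [4], we ask for operators $\tau_i^z$ with three properties.

*i) Conservation.* They commute with $H$ and with each other.

*ii) Dressed spins.* There is a unitary $U$ with $\tau_i^a=U\sigma_i^aU^\dagger$ for $a=x,y,z$.

*iii) Quasi-locality.* The truncation error
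$$1-\|\Pi_{i,r}\tau_i^z\|_2^2=\|\tau_i^z-\Pi_{i,r}\tau_i^z\|_2^2$$
decays with $r$ on average, uniformly in $i$ and $L$.

## III. Effective description of localization

For a set of sites $\mu$, let $\tau(\mu)=\prod_{i\in\mu}\tau_i^z$. Properties i) and ii) give
$$H=\sum_\mu\omega_\mu\tau(\mu),\qquad \omega_\mu=2^{-L}\,\mathrm{Tr}[H\tau(\mu)].$$
Let $H^{(N)}$ contain the terms with $|\mu|\le N$. We formulate the two remaining expectations of Ref. [4] in summed form.

*iv) Convergence.* The quantity $\|H-H^{(N)}\|_2^2/L$ decays with $N$.

*v) Locality.* The total weight $\sum\omega_\mu^2$ of the sets $\mu\ni i$ with $\operatorname{diam}\mu\ge r$ decays with $r$.

## IV. Mindset of the approach

A *segment* is an open piece of the ring, with the terms it contains. We fix, measurably, an eigenbasis for every segment and for the ring.

A *junction* is a pair $H_0$, $H_1=H_0+b$ that differ by one bond. Either $b$ joins two adjacent segments, in which case $H_0$ carries the product eigenbasis, or $b$ closes the ring. Let $D$ be the dimension of the junction's Hilbert space.

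A *line* is a pair of eigenvectors, $x$ of $H_0$ and $y$ of $H_1$, with nonzero overlap. Its *weight* is $q=|\langle y|x\rangle|^2$ and its *frequency* is $\Omega=E_y-E_x$. The weights at each eigenvector sum to one and form the spectrum of a local quench.

A line is *$\eta$-obscured* if it shares an endpoint with another line that has at least the same weight and a frequency within $\eta$ of its own. Put
$$\beta(\eta)=\frac1D\sum_{\eta\text{-obscured lines}}q .$$

**(H1) Resolved lines.** There are $C_0$ and $0<\theta\le1$ such that every junction satisfies $\mathbb E\beta(\eta)\le C_0\eta^\theta$ for $0<\eta\le1$.

This is a quantitative form of the criterion that local spectra stay discrete in a localized system [1,14].

**(H2) Logarithmic light cone.** There are $\kappa\ge0$ and $\xi>0$ such that every segment of $R$ spins, evolving under its own Hamiltonian, satisfies
$$\mathbb E\|[\sigma^a_{\rm first}(t),\sigma^{a'}_{\rm last}]\|_2\le C_0(1+|t|)^\kappa e^{-R/\xi}.$$

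Neither $\theta$ nor $\xi$ is restricted in size. Both hypotheses concern averages, so they leave room for rare resonant regions. Below, $C,c>0$ denote constants depending only on $C_0,\theta,\kappa,\xi$ and the lattice dimension.

Resolved lines can be identified in a finite time, and hence within a finite distance of the bond. The weights therefore form a doubly stochastic matrix that is determined locally. We need to round it to a permutation that is also determined locally. An optimal assignment offers no such guarantee, since a small change of weights can rearrange it along a long path. We use instead a rotor-router process [15], whose evolution is a contraction in $\ell^1$.

## V. Constructing the set of qLCOMs

Fix a junction. The *vertex set* $\mathcal V$ is the disjoint union of its two eigenbases, whose elements we call *initial* and *final*. We regard $\mathcal V$ as an orthonormal basis of a doubled Hilbert space.

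A *matching* is a partial isometry that sends some initial vectors to distinct final vectors, up to phases, and annihilates the others. A single uniform random number $s\in[0,1)$ is used for all junctions.

**Step 1: Discretizing the weights.** Let $n\ge2$. For $m=1,\dots,n$, call a line *$m$-heavy* if $q\ge(m+s)/n$. At each vertex, order the at most $n$ such lines by frequency, breaking ties by a fixed rule. For each *color* $j=(m,i,i')\in\{1,\dots,n\}^3$ define
$$v_j=\sum\frac{\langle y|x\rangle}{|\langle y|x\rangle|}\,|y\rangle\langle x|,\qquad g_j=v_j+v_j^\dagger .$$
The sum runs over the $m$-heavy lines that are $i$-th at $x$ and $i'$-th at $y$. Each $v_j$ is a matching.

Together the $v_j$ define a bipartite multigraph on $\mathcal V$. A line contributes between $nq-2$ and $nq$ edges, so all degrees are at most $n$. Let $\iota_j$ exchange the endpoints of each edge of color $j$ and fix all other vertices.

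**Step 2: Routing.** Each vertex has $2n$ ports. These are its edges, in lexicographic order of color, followed by loops of color $0$, with $\iota_0=\mathrm{id}$. Successive *emissions* from a vertex use its ports cyclically.

Let $\chi=1$ on initial vertices and $\chi=-1$ on final ones. Starting from $u_0=0$, set
$$u_{t+1}=\max(0,\chi+I_t),\qquad I_t(x)=\sum_{j}N_t^j(\iota_jx). \tag{1}$$
Here $N_t^j(x)$ counts the emissions of color $j$ among the first $u_t(x)$ emissions of $x$, and the sum includes $j=0$. By induction, $u_{t+1}\ge u_t$. We stop at $M=n^4$.

Place a token on each initial vertex. At every vertex, list its own token, if any, followed by its $I_M(x)$ incoming emissions, sorted by color and emission number. A final vertex *absorbs* the first entry of its list. The other entries are paired in order with the emissions $1,\dots,u_M(x)$. Exactly $u_{M+1}(x)-u_M(x)$ entries are left over, and we call them *stuck*.

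Following these pairings, each token traces a path, and distinct tokens use distinct emissions. If the token from $x$ is absorbed after at most $n^5$ emissions, let $w_n|x\rangle$ be the product of the $g_j$ along its path applied to $|x\rangle$. Loops contribute the identity. Otherwise put $w_n|x\rangle=0$. Then $w_n$ is a matching.

**Step 3: Extending.** We use the values $n_k=2^{2^k}\le D$, starting from $W_{[-1]}=0$. With
$$V=W_{[k-1]},\quad w=w_{n_k},\quad p=1-V^\dagger V,\quad p'=1-VV^\dagger,$$
put
$$W_{[k]}=V+\sum_{l=0}^{n_k}p'\,w\,(V^\dagger w)^l\,p. \tag{2}$$
This follows the alternating paths that start at unmatched initial vertices, as in the involution principle [16]. The paths are disjoint, so $W_{[k]}$ is a matching that extends $W_{[k-1]}$. We complete the last one, by any fixed rule, to a unitary matching $W$.

**Step 4: Joining segments.** Split the open chain recursively into halves whose lengths differ by at most one. On a single site, diagonalize $f_i$. For $I=I_1\cup I_2$, set
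$$U_I=W\,(U_{I_1}\otimes U_{I_2}),$$
with $W$ taken from the junction of $I_1$ and $I_2$. Finally, apply the $W$ that closes the ring.

The resulting $U$ maps the computational basis to an eigenbasis of $H$. Properties i) and ii) thus hold exactly, for every Hamiltonian. Each junction costs $\mathrm{poly}(D)$ arithmetic operations, where we count exact diagonalization as polynomial in $D$.

## VI. Analytical results

**Theorem 1.** *Assume* (H1). *For $2\le\ell\le L/4$ there is a two-layer circuit $U_\ell$, with gates on at most $2\ell$ sites and computable in $L\,2^{O(\ell)}$ operations, such that*
$$\mathbb E\|UOU^\dagger-U_\ell OU_\ell^\dagger\|_2+\mathbb E\|U^\dagger OU-U_\ell^\dagger OU_\ell\|_2\le C\ell^{-c}$$
*for every $O$ on two adjacent sites with $\|O\|\le1$. If* (H2) *also holds, the bound improves to $Ce^{-c\ell}$.*

*In particular, $\mathbb E\|\tau_i^a-\Pi_{i,r}\tau_i^a\|_2^2$ is at most $Cr^{-c}$, respectively $Ce^{-cr}$, for $a=x,y,z$.*

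**Theorem 2.** *Assume* (H1) *and* (H2). *Then*
$$\mathbb E\sum_{\mu\ni i,\ \operatorname{diam}\mu\ge r}\omega_\mu^2\le Ce^{-cr},\qquad \mathbb E\|H-H^{(N)}\|_2^2\le CLe^{-cN}.$$
*The couplings $\omega^{(\ell)}_\mu$ of the diagonal part of $U_\ell^\dagger HU_\ell$ satisfy*
$$\mathbb E\sum_{\mu\ni i}\big(\omega_\mu-\omega_\mu^{(\ell)}\big)^2\le Ce^{-c\ell}.$$

Taking $\ell=O(\log(1/\epsilon))$ gives the running time $L\,\mathrm{poly}(1/\epsilon)$. The circuits $U_\ell$ have the two-layer form used variationally in Ref. [17]. Here they approximate a single exact set of qLCOMs.

We first show that the matchings are nearly complete. We then show that they are stable under truncation, and finally compose them.

### A. Few eigenstates remain unmatched

**Lemma 1.** *Under* (H1), *the expected fraction of initial vertices not matched by $W_{[k]}$ is at most $Cn_k^{-\theta/8}$.*

*Proof.* Write $n=n_k$, and let $\lambda$ be the mean of $1-\deg(x)/n$ over $\mathcal V$. By Step 1,
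$$\lambda\le D^{-1}\sum_{\rm lines}\min(q,2/n).$$
Since $D^{-1}\sum q\Omega^2=\|b\|_2^2\le1$, the lines with $|\Omega|>n^{1/4}$ contribute at most $n^{-1/2}$. At each initial vertex, at most $2\sqrt n+1$ of the other lines are not $n^{-1/4}$-obscured. Hence
$$\lambda\le\beta(n^{-1/4})+7n^{-1/2},\qquad \mathbb E\lambda\le Cn^{-\theta/4}. \tag{3}$$

For functions on $\mathcal V$, let $\langle\cdot,\cdot\rangle$ and $|\cdot|$ refer to the uniform probability measure. Let $\mathcal L$ be the graph Laplacian divided by $2n$, so that $0\le\mathcal L\le1$. Put $\mathcal E(u)=\langle u,\mathcal Lu\rangle$.

Abbreviate $u=u_t$, $u'=u_{t+1}$ and $a_t=u'-u$. Each port of $x$ is used $u(x)/2n$ times, up to an error smaller than one. Wherever $u'>0$, Eq. (1) therefore reads
$$a_t=\chi\,(1-\deg/n)-\mathcal Lu+\operatorname{div}\phi .$$
Here $\phi$ is an antisymmetric flow of size at most $3$ on each edge. It collects the two rounding errors on that edge and a flow of size $1/n$ whose divergence is $\chi\deg/n$.

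We take the inner product with $u'$ and use
$$\begin{aligned}
\langle u',a_t\rangle&=\tfrac12\big(|u'|^2-|u|^2+|a_t|^2\big),\\
\langle u',\mathcal Lu\rangle&\ge\tfrac12\mathcal E(u')-\tfrac12|a_t|^2,\\
\langle u',\operatorname{div}\phi\rangle&\le3n\sqrt{\mathcal E(u')}\le\tfrac12\mathcal E(u')+\tfrac92n^2 .
\end{aligned}$$
The last line is the Cauchy–Schwarz inequality over at most $n|\mathcal V|/2$ edges. We obtain
$$|u'|^2\le|u|^2+9n^2+2\sqrt\lambda\,|u'|.$$
Summing over $t<M$ and using monotonicity gives $|u_M|^2\le9n^2M+2\sqrt\lambda\,M|u_M|$. Thus
$$|u_M|/M\le3/n+2\sqrt\lambda\le4 .$$

The sum $\sum_xa_t(x)$ does not increase with $t$, because $a_{t+1}\le I_{t+1}-I_t$ and $\sum I_t=\sum u_t$. The number of stuck entries is therefore at most
$$\frac1M\sum_x u_M(x)\le2D\big(3/n+2\sqrt\lambda\big).$$
At most $\sum_xu_M(x)/n^5\le8D/n$ tokens use more than $n^5$ emissions. So $w_n$ misses a fraction at most $14/n+4\sqrt\lambda$ of the initial vertices.

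In Eq. (2), an alternating path fails only if it reaches a vertex missed by $w_n$, or if it contains more than $n$ initial vertices. By disjointness, $W_{[k]}$ misses a fraction at most $15/n+4\sqrt\lambda$. Eq. (3) completes the proof. ∎

### B. The matching is determined near the bond

Truncate a junction by keeping at most $R$ spins on each side of its bond, with $R\le L/4$ for the closing junction. The result is again a junction, and we call its unitary $W^{(R)}$.

**Proposition 1.** *Under* (H1), $\mathbb E\|W-W^{(R)}\|_2\le\varphi(R)$ *with $\varphi(R)=CR^{-c}$. If* (H2) *also holds, one can take $\varphi(R)=Ce^{-cR}$.*

We may assume that the truncation removes at least one spin. We mark its objects by a tilde and tensor its eigenbases with the computational basis of the removed spins. This leaves $\tilde\beta$ unchanged and tensors its operators with the identity.

On the doubled space, $\|\cdot\|_2^2$ is the trace divided by $2D$. We keep this normalization when auxiliary registers are attached. For products of contractions we use throughout
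$$\|AB-\tilde A\tilde B\|_2\le\|A-\tilde A\|_2+\|B-\tilde B\|_2 .$$

The formula $\pi(x,\tilde x)=|\langle x|\tilde x\rangle|^2/2D$ defines a probability distribution on $\mathcal V\times\tilde{\mathcal V}$. Its marginals are uniform, and it pairs initial with initial and final with final vertices. For controlled operators $F=\sum_x|x\rangle\langle x|\otimes F(x)$, taking matrix elements gives
$$\|F-\tilde F\|_2^2=\sum_{x,\tilde x}\pi(x,\tilde x)\,\|F(x)-\tilde F(\tilde x)\|_{\rm HS}^2 , \tag{4}$$
where $\|\cdot\|_{\rm HS}$ is unnormalized.

Finally, let $X(t)=e^{iH_1t}e^{-iH_0t}$. For $T\ge1$ set
$$\delta_T=\sup_{|t|\le T}\mathbb E\|X(t)-\tilde X(t)\|_2^2,\qquad \varepsilon=\delta_T+T^{-\theta/2}+2^{-R}.$$
We may assume $\varepsilon\le1$.

**Lemma 2.** *For each color, $\mathbb E\|g_j-\tilde g_j\|_2^2\le Cn\sqrt\varepsilon$.*

*Proof.* Divide the frequency axis into windows of width $\eta$, with a uniformly random offset. Let $X_k$ be the sum of $\langle y|x\rangle|y\rangle\langle x|$ over the lines in window $k$.

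Two frequencies share a window with probability $(1-|\Omega-\tilde\Omega|/\eta)_+$. This is the Fourier transform of the probability density $K(t)=(1-\cos\eta t)/(\pi\eta t^2)$. Expanding the squares therefore gives
$$\mathbb E\sum_k\|X_k-\tilde X_k\|_2^2=\int K(t)\,\mathbb E\|X(t)-\tilde X(t)\|_2^2\,dt\le\delta_T+\frac6{\eta T}. \tag{5}$$

Take $\eta=T^{-1/2}$. Remove the $\eta$-obscured lines from $X_k$ to obtain $Y_k$, and put $S_k=Y_k+Y_k^\dagger$. The lines of $Y_k$ have distinct endpoints, and $\sum_k\|X_k-Y_k\|_2^2=\beta(\eta)$. Hence $\Delta=\sum_k\|S_k-\tilde S_k\|_2^2$ satisfies $\mathbb E\Delta\le C\varepsilon$.

We now use Connes' averaging over thresholds [18]. Let $\psi_\alpha(z)=\operatorname{sgn}(z)\,\mathbf 1[z^2\ge\alpha]$. Treating equal and opposite signs separately, one finds
$$\int_0^\infty|\psi_\alpha(z)-\psi_\alpha(z')|^2\,d\alpha\le|z-z'|\,(|z|+|z'|).$$
We expand in eigenvectors of $S_k$ and $\tilde S_k$ and apply the Cauchy–Schwarz inequality. As $\sum_k\|S_k\|_2^2\le1$, and likewise for $\tilde S_k$,
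$$\int_0^\infty\sum_k\|\psi_\alpha(S_k)-\psi_\alpha(\tilde S_k)\|_2^2\,d\alpha\le2\sqrt\Delta .$$
The threshold $\alpha=(m+s)/n$ has density at most $n$. Consequently $Z=\bigoplus_k\psi_\alpha(S_k)$ obeys
$$\mathbb E\|Z-\tilde Z\|_2^2\le Cn\sqrt\varepsilon .$$

Let $k_1(x)<k_2(x)<\dots$ list the windows that contain an unobscured $m$-heavy line at $x$. The operator $\psi_\alpha(S_k)^2$ projects onto the vertices whose list contains $k$. By Eq. (4), the lists of $x$ and $\tilde x$ differ with $\pi$-probability at most
$$\|Z^2-\tilde Z^2\|_2^2\le4\|Z-\tilde Z\|_2^2 .$$
Define $Q_i|x\rangle=|x\rangle|k_i(x)\rangle$, or zero if the list is too short. Eq. (4) then gives $\|Q_i-\tilde Q_i\|_2^2\le8\|Z-\tilde Z\|_2^2$.

Let $v_j'$ be $Q_{i'}^\dagger ZQ_i$ restricted to the initial vertices. Then $\|v_j'-\tilde v_j'\|_2\le7\|Z-\tilde Z\|_2$.

The operator $v_j'$ is the version of $v_j$ built from unobscured lines only. The two can differ only on lines with an endpoint that touches an obscured $m$-heavy line. There are at most $2nD\beta(\eta)$ such endpoints, so $\|v_j-v_j'\|_2^2\le2n\beta(\eta)$. The same holds for the truncation, and the claim follows. ∎

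**Lemma 3.** *Let $\gamma=\sum_j\|g_j-\tilde g_j\|_2$. Then $\|w_n-\tilde w_n\|_2\le n^{C}\sqrt\gamma$.*

*Proof.* We may assume $\gamma\le1$. The operator $g_j^2$ projects onto the vertices that have color $j$. Hence the color sets of $x$ and $\tilde x$ differ with $\pi$-probability at most $4\gamma^2$.

The unitary $G_j=g_j+1-g_j^2$ implements $\iota_j$ up to phases. Comparing the squared matrix elements of $G_j^\dagger\tilde G_j$ with those of the identity gives
$$\sum_{x,\tilde x}|\pi(\iota_jx,\tilde\iota_j\tilde x)-\pi(x,\tilde x)|\le2\|G_j-\tilde G_j\|_2\le6\|g_j-\tilde g_j\|_2 . \tag{6}$$

Each vertex has $2n$ incoming ports, so $\max u_{t+1}\le\max u_t+2n+1$. Thus $u_t\le3n^5$ for $t\le M$.

If $x$ and $\tilde x$ have the same color set, they use their ports in the same order. In that case
$$\sum_j|N_t^j(x)-\tilde N_t^j(\tilde x)|=|u_t(x)-\tilde u_t(\tilde x)| .$$
Let $e_t$ be the $\pi$-average of $|u_t(x)-\tilde u_t(\tilde x)|$. Eqs. (1) and (6) give
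$$e_{t+1}\le e_t+18n^5\gamma+24n^5\gamma^2 .$$
The errors add rather than multiply, and so $e_M\le42n^9\gamma$.

Define the *record* of $x$ to consist of $\chi(x)$, together with the color sets and the values of $u_M$ at $x$ and at every $\iota_jx$. The function $u_M$ is integer valued. By the preceding bounds and Eq. (6), records differ with $\pi$-probability at most $n^C\gamma$. The record determines the pairing at $x$ in Step 2.

Attach a register with basis states $|\mathrm{in}\rangle$, $|\mathrm{out}\rangle$, $|r\rangle$ and $|j,r\rangle$, where $r\le3n^5$. We define two contractions.

- The operator $\mathsf A$ is controlled by the record. It sends a list entry, either $|\mathrm{in}\rangle$ or $|j,r\rangle$, to the emission $|r'\rangle$ paired with it, or to $|\mathrm{out}\rangle$ if the entry is absorbed. It annihilates all other register states.
- The operator $\mathsf B$ sends $|r\rangle$ to $|j,r\rangle$, where $j$ is the color of the $r$-th emission, and then applies $G_j$, with $G_0=1$. It also annihilates all other register states.

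The register has dimension $n^{O(1)}$. By Eq. (4), both operators are therefore within $n^C\sqrt\gamma$ of their truncated versions. The claim follows from
$$w_n=\sum_{l=1}^{n^5}\langle\mathrm{out}|(\mathsf{AB})^l\mathsf A|\mathrm{in}\rangle .\qquad∎$$

*Proof of Proposition 1.* Eq. (2) gives
$$\|W_{[k]}-\tilde W_{[k]}\|_2\le Cn_k^2\big(\|W_{[k-1]}-\tilde W_{[k-1]}\|_2+\|w_{n_k}-\tilde w_{n_k}\|_2\big).$$
Since $\prod_{i\le k}n_i\le n_k^2$, Lemmas 2 and 3 imply
$$\mathbb E\|W_{[k]}-\tilde W_{[k]}\|_2\le n_k^{C_1}\varepsilon^{1/8}$$
for some constant $C_1\ge1$. On the physical space, $\|W-W_{[k]}\|_2^2$ is the unmatched fraction. Lemma 1 therefore yields
$$\mathbb E\|W-\tilde W\|_2\le Cn_k^{-\theta/16}+n_k^{C_1}\varepsilon^{1/8}.$$

Choose the largest $n_k\le\varepsilon^{-1/(16C_1)}$. If none exists, $\varepsilon$ is bounded below and the next estimate is trivial. We have $n_k\le2^R$, so both junctions reach this stage. We also have $n_k\ge\varepsilon^{-1/(32C_1)}$. Hence
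$$\mathbb E\|W-\tilde W\|_2\le C\varepsilon^{c}.$$

It remains to bound $\delta_T$. We have $\dot X=iX\,b(t)$, with $b(t)$ evolved under $H_0$. Let $\partial$ be the sum of the at most two bonds cut by the truncation. Two applications of Duhamel's formula give
$$\mathbb E\|X(t)-\tilde X(t)\|_2\le t^2\sup_{|t'|\le|t|}\mathbb E\|[\partial,\tilde b(t')]\|_2 .$$
Expand $\partial$ and $b$ in Pauli products. The commutator is then bounded by a fixed number of end-to-end commutators of segments of $R$ spins. As $\|X-\tilde X\|_2\le2$, this also bounds $\delta_T$.

The Lieb–Robinson bound [19] controls these commutators by $Ce^{v|t|-R}$, with a universal $v$. Taking $T=R/2v$ gives $\varepsilon\le CR^{-\theta/2}$ for large $R$.

Under (H2) we have instead
$$\delta_T\le CT^{\kappa+2}e^{-R/\xi}. \tag{7}$$
Taking $T=e^{R/(2\xi(\kappa+2))}$ gives $\varepsilon\le Ce^{-cR}$. ∎

### C. From single bonds to the chain

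*Proof of Theorem 1.* Stop the splitting in Step 4 at the last depth at which all segments have at least $\ell$ sites. These *blocks* have at most $2\ell$ sites.

The unitary $U$ consists of the product of the block unitaries, followed by one gate $W_e$ for each bond $e$ between blocks. Define $U_\ell$ by replacing each $W_e$ with $W_e^{(R)}$, where $R=\lfloor\ell/2\rfloor$. The truncated gates have disjoint supports and form the second layer.

For either direction of conjugation, replace the gates one at a time in a telescoping sum. The gate being replaced then acts on an operator $P$ with $\|P\|\le1$, supported in a fixed arc $S$ of at most $6\ell$ sites. Let $r_e$ be the distance from $e$ to $S$.

There are $O(1)$ bonds with $r_e\le2\ell$. By Proposition 1, each contributes at most $2\varphi(R)$ on average.

If $r_e>2\ell$, both $W_e^{(R)}$ and $W_e^{(\lfloor r_e/2\rfloor)}$ commute with $P$. The contribution is then at most $2\varphi(\lfloor r_e/2\rfloor)$. It vanishes unless the segment on which $W_e$ acts meets $S$.

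Consider the contributing bonds with $r\le r_e<2r$, for some $r\ge2\ell$. Their segments have at least $r$ sites. Apart from the closing bond, each is the midpoint of its segment. Since segments are nested or disjoint, these bonds are at least $\lfloor r/2\rfloor$ apart, and there are only $O(1)$ of them.

The total error is thus at most $C\sum_{k\ge0}\varphi(2^kR)$. This has the claimed form for both choices of $\varphi$. Finally, $U_\ell$ and $U_\ell^\dagger$ spread supports by at most $3\ell$, which gives the truncation errors. ∎

*Proof of Theorem 2.* Put
$$t_x(\rho)=\|(1-\Pi_{x,\rho})U^\dagger h_xU\|_2 .$$
Theorem 1 and $t_x\le2$ give $\mathbb E\,t_x(\rho)^2\le Ce^{-c\rho}$.

The coupling $\omega_\mu$ is the sum over $x$ of the coefficients of $\prod_{j\in\mu}\sigma_j^z$ in $U^\dagger h_xU$. A set $\mu\ni i$ with $\operatorname{diam}\mu\ge r\ge1$ does not fit in the ball around $x$ of radius
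$$\rho_x=\lceil\max(\operatorname{dist}(i,x),r/2)\rceil-1 .$$
By orthonormality of Pauli strings and Minkowski's inequality,
$$\Big(\mathbb E\sum_{\mu\ni i,\ \operatorname{diam}\mu\ge r}\omega_\mu^2\Big)^{1/2}\le\sum_x\big(\mathbb E\,t_x(\rho_x)^2\big)^{1/2}\le Ce^{-cr}.$$

If $|\mu|>N$, then $\operatorname{diam}\mu\ge N/2$. Summing the first bound over $i$ gives the second.

For the third bound, treat the terms with $\operatorname{dist}(i,x)\le3\ell+1$ by Theorem 1. For all other $x$, the operator $U_\ell^\dagger h_xU_\ell$ acts trivially on $i$. Their contributions are at most $t_x(\operatorname{dist}(i,x)-1)$, and we sum as above. ∎

### D. Higher dimensions

Consider nearest-neighbor interactions on a box in $\mathbb Z^d$. A *subsystem* now consists of any set of sites and any set of bonds between them. Its eigenbasis is a product over connected components. A junction adds one bond to a subsystem.

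Assume (H1) for all junctions. Assume (H2) for all subsystems and all pairs of sites, with $R$ their lattice distance. In place of Step 4, start from decoupled sites and add the bonds in uniformly random order, applying $W$ each time.

**Theorem 3.** *Under these assumptions, $U$ diagonalizes $H$. For every $O$ with $\|O\|\le1$ on a bond containing site $i$,*
$$\mathbb E\|(1-\Pi_{i,r})UOU^\dagger\|_2+\mathbb E\|(1-\Pi_{i,r})U^\dagger OU\|_2\le Ce^{-c\,r^{1/(d+1)}} .$$
*The first bound of Theorem 2 holds with the same stretched exponential.*

*Proof.* Proposition 1 holds for truncation to the sites within distance $R$ of the bond. The only change is that $\partial$ contains $O(R^{d-1})$ bonds, which does not affect exponential decay.

Conjugate $O$ gate by gate, keeping an approximation supported on a set $S$. If the next bond is within distance $R$ of $S$, apply its truncated gate and enlarge $S$ accordingly. If its distance is $\rho>R$, omit the gate, at an average cost of at most $2\varphi(\rho-1)$.

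The set $S$ depends only on the order of the bonds. If it stays within distance $r$ of $i$, the total cost is at most
$$C\sum_{\rho\ge R}(r+\rho)^d\varphi(\rho-1).$$

We bound the escape probability by the usual argument for random orderings [20]. Escape requires a sequence of $m=\lfloor cr/R\rfloor$ distinct bonds, applied in order, that starts within $O(R)$ of $i$ and has steps of length $O(R)$. There are at most $(CR^d)^m$ such sequences, and each is correctly ordered with probability $1/m!$.

Take $R$ to be a small multiple of $r^{1/(d+1)}$. The escape probability is then at most $e^{-m}$, and both errors have the claimed size. The bound on the couplings follows as in Theorem 2. ∎

Rare regions are expected to destroy localization for independent disorder when $d\ge2$ [21]. Theorem 3 is therefore mainly of interest for correlated or deterministic potentials.

## VII. Obtaining local dynamics from the effective description

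Returning to chains, let $O(t)$ and $O^{(N)}(t)$ denote evolution under $H$ and $H^{(N)}$.

**Corollary 1.** *Assume* (H1) *and* (H2). *For every single-site $O$ with $\|O\|\le1$,*
$$\mathbb E\|O(t)-O^{(N)}(t)\|_2\le C(1+|t|)e^{-cN}.$$

*Proof.* Let $O$ act on site $i$. Replacing $U^\dagger OU$ by $P=\Pi_{i,N}(U^\dagger OU)$ costs $Ce^{-cN}$ on average, at all times.

The operators $H$ and $H^{(N)}$ commute. The remaining error is therefore at most $|t|\,\|[U^\dagger(H-H^{(N)})U,P]\|_2$. Only sets $\mu$ that meet the support of $P$ contribute, and $\|P\|\le1$. Theorem 2 bounds the average of the commutator by $C\sqrt N e^{-cN}$. ∎

The same bound controls the root-mean-square error of $\langle O(t)\rangle$ over initial states in the computational basis. For typical such states, the truncated model is accurate up to times exponential in its order.

## VIII. Relation to other localization criteria

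We first show that (H2) cannot be dropped if exponential tails are wanted. The argument follows Kim, Chandran and Abanin [22].

**Proposition 2.** *Suppose every segment has operators satisfying* i)–iii) *with uniformly exponential average truncation error. Then* (H2) *holds with $\kappa=1$.*

*Proof.* On the segment $[1,R]$, let $\bar h_x$ be the average of $\tau(\mu)h_x\tau(\mu)$ over all $\mu$. The $\bar h_x$ commute with each other and sum to the Hamiltonian. Let $H_-$ and $H_+$ be their sums over $x\le R/2$ and $x>R/2$.

Take $x>R/2$. Averaging $h_x$ over the $\tau_i^z$ with $i\le R/4$ changes it by at most $\sum_{i\le R/4}\|[\tau_i^z,h_x]\|_2$. The other $\tau_i^z$ nearly commute with $\sigma_1^a$. Together these give
$$\|[\bar h_x,\sigma_1^a]\|_2\le C\sum_{i\le R/4}\|[\tau_i^z,h_x]\|_2+C\sum_{i>R/4}\|[\tau_i^z,\sigma_1^a]\|_2 .$$
By iii), $\mathbb E\|[H_+,\sigma^a_1]\|_2\le Ce^{-cR}$. The same holds for $H_-$ and $\sigma_R^{a'}$. Since $H_+$ and $H_-$ commute,
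$$\|[\sigma_1^a(t),\sigma_R^{a'}]\|_2\le2|t|\big(\|[H_+,\sigma_1^a]\|_2+\|[H_-,\sigma_R^{a'}]\|_2\big).\qquad∎$$

Under (H1), this answers the question of Ref. [4] in the norm used here. If the segments admit any exponentially localized qLCOMs, then qLCOMs that also satisfy iv) and v) exist, and Steps 1–4 find them.

Next, (H1) follows from limited level attraction when the light cone is narrow.

**Proposition 3.** *Suppose that for both Hamiltonians of every junction with $N$ spins, the smallest gap is at most $h$ with probability at most $C_0^Nh^\nu$. Suppose also that* (H2) *holds with $\xi$ below a positive threshold depending on $C_0,\nu,\kappa$. Then* (H1) *holds.*

*Proof.* It suffices to treat small $\eta$. Divide the frequency axis into cells of width $2\eta$, with a uniformly random offset. At each vertex, add the weights of all lines except one heaviest line per cell. Let $z$ be the mean of this sum over the vertices.

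An obscured line shares a cell with a line obscuring it with probability at least $1/2$. Allowing for both endpoints and for ties, we get $\mathbb E\beta(\eta)\le8\,\mathbb Ez$.

Choose $K\ge1$ such that $C_0^{8R}e^{-\nu KR}\le e^{-R}$, and put $R_0=\lfloor K^{-1}\ln(1/2\eta)\rfloor$. For a junction of at most $8R_0$ spins, $z=0$ except with probability $2e^{-R_0}$.

For larger junctions, compare the truncations at $R$ and $2R$, for $R=R_0,2R_0,\dots$. The last comparison is with the junction itself, and at most $8R$ spins are involved in each. Subdivide the cells into windows of the largest width $h\le e^{-KR}$ that divides $2\eta$. Then $h\ge ce^{-KR}$.

Except with probability $4e^{-R}$, all four gaps exceed $h$. Each window then holds at most one line at each vertex, of weight $q_k(x)$, and $|X_k+X_k^\dagger|$ is diagonal with entries $\sqrt{q_k(x)}$. The absolute value is a contraction on Hermitian operators in $\|\cdot\|_2$. Eq. (4) and the Cauchy–Schwarz inequality thus give
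$$|z-\tilde z|\le\sum_{x,\tilde x}\pi(x,\tilde x)\sum_k|q_k(x)-\tilde q_k(\tilde x)|\le2\Big(\sum_k\|X_k-\tilde X_k\|_2^2\Big)^{1/2}.$$

Use Eqs. (5) and (7) with window width $h$ and $T=h^{-2}$. If $1/\xi\ge2K(\kappa+2)+1$, they give $\mathbb E|z-\tilde z|\le Ce^{-R/2}$. Summing over $R$ yields $\mathbb Ez\le Ce^{-R_0/2}\le C\eta^{1/(2K)}$. ∎

## IX. Summary and outlook

We have constructed a complete set of exact dressed spins whose locality is guaranteed at every system size, provided local quench spectra consist of resolved lines. With a logarithmic light cone, the spins and their effective Hamiltonian are exponentially local. Both can then be computed to any fixed accuracy per site in time linear in the length of the chain.

Three limitations remain. Hypotheses (H1) and (H2) are not established for the random-field Heisenberg chain. The estimates hold in the Hilbert–Schmidt norm, so they do not settle the operator norm error studied in Ref. [4] or the dynamics of one prescribed initial state. Finally, the exponents are not optimized, and the algorithm has not been tested numerically. The quantity $\beta(\eta)$ requires only two exact diagonalizations, which makes it a natural first target for such a study.
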